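# Axioms for the category of probability spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the dagger category of probability spaces and Markov operators, up to equivalence, by seven axioms about composition and the dagger. A countable variant characterises the category $\mathbf{Krn}$ of standard Borel probability spaces and Markov kernels modulo almost sure equality. The axioms mention no real numbers, order, convexity, topology or σ-algebras, and no monoidal structure is assumed. All of these are derived. In particular, convergence in mean and almost sure convergence are determined by the bare dagger category.

## 1. Introduction

Categorical probability aims to obtain probability theory from structural principles. Perrone and Van Belle [PV] prove martingale convergence in mean inside the dagger category $\mathbf{Krn}$ of [DDGS], whose dagger is Bayesian inversion. Their argument takes two things from analysis: the category is built using measure theory, and its hom-sets are given a topology. They leave almost sure convergence to future work, expecting it to need a finer enrichment.

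This raises the question of how much analysis must be assumed. We show that none has to be: $\mathbf{Krn}$ is the only dagger category with a short list of categorical properties.

### Previous results

For Hilbert spaces, theorems of this kind are due to Heunen and Kornell [HK], Heunen, Kornell and van der Schaaf [HKS], and Di Meglio and Heunen [DH].

For probability, the strongest characterisation I know is due to Rischel [R], building on Chen [C]. It says that the Markov category $\mathbf{BorelStoch}$ is *initial* among countably extensive, Boolean, coinflip Markov categories with countable Kolmogorov products. This gives a functor from the standard model into every model, but does not say that every model is standard. It also concerns kernels before the almost sure quotient.

The interval of probabilities has been characterised by assuming an infinitary iteration principle [ES] or order completeness [WWW]. Idempotents in $\mathbf{Krn}$ split [EP, PV]. Di Meglio, Heunen, Lemay, Perrone and Stein [DHLPS] show that $\mathbf{Krn}$ has *dilators*, a property it shares with Hilbert spaces and contractions and with several categories of relations.

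To my knowledge, no axioms were known whose only model is the category of probability spaces.

### The axioms

Let $\mathbf C$ be a locally small dagger category. A **map** is a morphism $f$ with $ff^\dagger=1$. If there is a map $\Omega\to X$, we call $X$ a **quotient** of $\Omega$.

A **dilation** of $r:X\to Y$ is a pair of maps $x:\Omega\to X$, $y:\Omega\to Y$ with $yx^\dagger=r$. A **dilator** is a dilation through which every dilation of $r$ factors by a unique map. The notion is due to Di Meglio; see [DHLPS].

- **(A1)** There is a zero object.
- **(A2)** Every self-adjoint idempotent equals $q^\dagger q$ for some map $q$.
- **(A3)** Every morphism has a dilator.
- **(A4)** The category of maps has limits of small codirected diagrams.

Write $(Z\otimes X,\pi_1,\pi_2)$ for a dilator of $0:Z\to X$. A **$Z$-family** from $X$ to $Y$ is a morphism $F:Z\otimes X\to Z\otimes Y$ with $\pi_1F=\pi_1$. Section 3 shows, from (A1) and (A3), that $\otimes$ is functorial and that $Z$-families form a dagger category $\mathbf C^Z$ with the same objects as $\mathbf C$.

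The remaining axioms ask for one object $S$ with three properties.

- **(A5)** $S$ is a **separator**: for each $X$, the morphisms $S\to X$ are jointly epic.
- **(A6)** $S$ is **simple**: it is not a zero object, and every nonzero morphism out of $S$ is monic.
- **(A7)** $S$ is a **fair coin**: there are a unitary $\sigma:S\to S$ with $\sigma^2=1$ and an identity-on-objects dagger functor $\mathbf C^S\to\mathbf C$, $F\mapsto F_+$, such that $(S\otimes f)_+=f$ and
$$F\mapsto(F_+,F_-),\qquad F_-:=\big((\sigma\otimes Y)F(\sigma\otimes X)\big)_+,$$
is a bijection $\mathbf C^S(X,Y)\to\mathbf C(X,Y)^2$.

Axiom (A7) says that a process which may consult $S$ without changing it is the same as a pair of processes, and that a symmetry of $S$ exchanges the two.

The **countable axioms** differ in two places. In (A4), only countable diagrams are considered. In (A5), each $X$ must have a countable jointly epic family of morphisms $S\to X$.

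### The theorem

Let $\mathbf{Prob}$ be the category of all probability spaces in which a morphism $k:X\to Y$ is a Markov operator $k^*:L^\infty(Y)\to L^\infty(X)$. This means a positive linear operator preserving $1$ and the integral. The dagger is the $L^2$-adjoint. The full subcategory of standard Borel spaces is $\mathbf{Krn}$.

A **dagger equivalence** is a fully faithful dagger functor that is surjective on objects up to unitary isomorphism.

> **Theorem.** Let $\mathbf C$ be a locally small dagger category.
>
> 1. $\mathbf C$ is dagger equivalent to $\mathbf{Prob}$ if and only if it satisfies (A1)–(A7).
> 2. $\mathbf C$ is dagger equivalent to $\mathbf{Krn}$ if and only if it satisfies the countable axioms.

The proof runs as follows. The coin gives a cancellative averaging operation on morphisms (§4). Infinitely many tosses make the resulting ring of scalars a Banach algebra, and a Bernoulli factory shows that this algebra is $\mathbb R$ (§5). We then identify all morphisms between powers of $S$ (§6). A one-time pad and a law of large numbers show that every object is a quotient of such a power (§7). Section 8 recovers convergence and shows that no axiom can be dropped.

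## 2. The axioms hold in the standard models

We use three classical facts. See [EFHN, Chapters 12–13] and [Fre, Chapters 32–33].

- **(P1)** Markov operators extend to contractions on $L^2$, and their adjoints are Markov operators.
- **(P2)** The maps of $\mathbf{Prob}$ correspond to measure-preserving embeddings of measure algebras. The self-adjoint idempotents are the conditional expectations.
- **(P3)** Let $D=\{\pm1\}$ with the uniform measure. Every probability measure algebra embeds in that of some $D^I$, by Maharam's theorem. A separable one embeds in that of $D^{\mathbb N}$ and is the measure algebra of a standard Borel probability space.

The one-point space is a zero object, and (P2) gives (A2).

To construct a dilator of $k$, take the free product of the two measure algebras as Boolean algebras. Give it the finitely additive measure $a\wedge b\mapsto\int_a k^*1_b$, divide by null elements, and complete metrically. For (A4), complete the directed union of the measure algebras. Both universal properties follow from (P2) by continuous extension. Dilators and countable limits preserve separability, and $\otimes$ is the usual product.

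Take $S=D$. A morphism $X\to D$ is given by the image of the coordinate function, which can be any $f\in L^\infty(X)$ with $|f|\le1$ and $\int f=0$. Together with $1$, these functions span $L^\infty(X)$. In the separable case, $1$ and countably many of them span a dense subspace of $L^2(X)$. If $f\ne0$, the corresponding operator is injective. Taking daggers gives (A5) and (A6).

Finally, a $D$-family is a Markov operator fixing the indicators of the two values of the coin. By positivity it is block diagonal, with two Markov blocks. This gives (A7).

The axioms are invariant under dagger equivalence, so they are necessary.

From now on $\mathbf C$ satisfies the axioms. Under the countable axioms, all index sets below are taken countable.

## 3. Independence

We think of maps out of $\Omega$ as random variables. For two of them, put $P(y|x)=yx^\dagger$. For maps $p,f,g$ we have
$$P(yp|xp)=P(y|x),\qquad P(gy|fx)=g\,P(y|x)f^\dagger .$$

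Let $\langle x,y\rangle$ be the induced map from $\Omega$ to the apex of a dilator of $P(y|x)$. A map into the apex of a dilator is determined by its composites with the two legs.

Call $x$ and $y$ **independent** if $P(y|x)=0$. Then $\langle x,y\rangle$ has codomain $X\otimes Y$.

The next lemma is a form of positivity in Markov categories [Fri]; compare also [DHLPS].

**Lemma 3.1.**

(a) If $P(y|x)$ is a map $f$, then $y=fx$.

(b) Let $z:X\to Z$ be a map. Then $F\mapsto\pi_2F$ is a bijection
$$\{F:X\to Z\otimes Y\mid \pi_1F=z\}\longrightarrow\{r:X\to Y\mid rz^\dagger=0\}.$$
The same holds with the factors exchanged.

*Proof.* (a) The dilation $(1,1)$ of an identity factors through its dilator by a map, and maps are epic. So the legs of that dilator are equal, and hence so are the legs of every dilation of an identity. Now note that $P(y|fx)=ff^\dagger=1$.

(b) Let $(x_0,y_0)$ be a dilator of $r$. If $rz^\dagger=0$, then $zx_0$ and $y_0$ are independent, and $F_r=P(\langle zx_0,y_0\rangle|x_0)$ has components $z$ and $r$.

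Conversely, let $F$ have components $z$ and $r$, and dilate it by $(x,\langle z',y\rangle)$. By (a), $z'=zx$, so $rz^\dagger=P(y|z')=0$. Since $(x,y)$ dilates $r$, it equals $(x_0e,y_0e)$ for a map $e$. Hence $F=F_r$. ∎

**Lemma 3.2.** The operation $\otimes$ extends to a dagger symmetric monoidal structure whose unit is the zero object. The projections $\pi_i$, and hence their daggers, are natural.

*Proof.* By Lemma 3.1, define $Z\otimes f$ to have components $\pi_1$ and $f\pi_2$. Uniqueness makes this a functor.

If $f$ is a map, then $Z\otimes f=\langle\pi_1,f\pi_2\rangle$ is a map. Comparing components gives
$$(Z\otimes f)\pi_1^\dagger=\pi_1^\dagger,\qquad (Z\otimes f)\pi_2^\dagger=\pi_2^\dagger f.$$
Thus $(Z\otimes f)^\dagger=Z\otimes f^\dagger$. Every morphism has the form $yx^\dagger$ with $x,y$ maps, so this last identity holds for all $f$.

Define $f\otimes Z$ symmetrically. When $f$ is a map, Lemma 3.1 gives the interchange law $(f\otimes Y')(X\otimes g)=(X'\otimes g)(f\otimes Y)$. Daggers and composition extend it to all $f$.

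On $X\otimes(Y\otimes Z)$, with coordinates $x,y,z$, we have
$$P(\langle x,y\rangle|z)=(X\otimes\pi_1)\pi_2^\dagger\pi_2^\dagger=\pi_2^\dagger\pi_1\pi_2^\dagger=0.$$
So $\langle\langle x,y\rangle,z\rangle$ defines an associator, and the symmetric construction gives its inverse. The swap $\tau=\langle\pi_2,\pi_1\rangle$ and the unitors are also invertible maps. Invertible maps are unitary.

Maps into tensor products are determined by their components. This gives coherence, and naturality with respect to maps. Daggers and composition then give naturality in general. ∎

We suppress associators. A tuple $(x_1,\dots,x_n)$ is **independent** if it consists of the components of a map into $X_1\otimes\dots\otimes X_n$. Equivalently, for some $j$, the other entries are independent and $x_j$ is independent of their tuple.

**Families.** By Lemma 3.1, a $Z$-family $F$ is determined by $\overline F=\pi_2F$. This can be any morphism $Z\otimes X\to Y$ with $\overline F\pi_1^\dagger=0$. Comparing components gives $F\pi_1^\dagger=\pi_1^\dagger$, so $F^\dagger$ is again a family.

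In equations read in $\mathbf C^Z$, we write $f$ for the **constant** family $Z\otimes f$. Define the **mean** of $F$, and its **reindexing** along any morphism $k:Z'\to Z$, by
$$\mathbb EF=\overline F\pi_2^\dagger,\qquad \overline{k^*F}=\overline F(k\otimes X).$$
Both operations fix constants and commute with composition by constants on either side. Also $(kl)^*=l^*k^*$ and $\mathbb Ek^*=\mathbb E$.

If $k$ is a map, Lemma 3.1 gives $(k\otimes Y)(k^*F)=F(k\otimes X)$. In that case $k^*$ is a functor. If $k$ is unitary, $k^*$ is conjugation.

**Lemma 3.3.** A limit $(p_i:X\to X_i)$ supplied by (A4) is also a limit in $\mathbf C$.

*Proof.* Let $r_i:W\to X_i$ be a cone, and let $(R_i,w_i,x_i)$ be a dilator of $r_i$. For a transition map $p_{ij}:X_j\to X_i$, the pair $(w_j,p_{ij}x_j)$ dilates $r_i$. So the $R_i$ form a codirected diagram of maps. Its limit $R$ carries induced maps $w:R\to W$ and $x:R\to X$, and $r=xw^\dagger$ satisfies $p_ir=r_i$.

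Suppose also that $p_ir'=r_i$ for all $i$, and dilate $r'$ by $(w',x')$. The dilations $(w',p_ix')$ give compatible maps to the $R_i$. Hence there is a map $e$ to $R$ with $we=w'$ and $xe=x'$, and so $r'=r$. ∎

For a set $I$, the **cube** $S^I$ is the limit of the tensor powers $S^J$ over finite $J\subseteq I$. Write $p_J$ for its projections and $\varepsilon_i$ for its coordinates.

## 4. The coin

Write $[f,g]$ for the $S$-family with components $f$ and $g$. Composition and dagger act componentwise, $[f,f]=S\otimes f$, and $\sigma^*[f,g]=[g,f]$. Define the **midpoint** of parallel morphisms by
$$f\oplus g=\mathbb E[f,g].$$
Midpoint operations are also central in [ES, R].

**Lemma 4.1.**

(a) $[f,g]\otimes W=[f\otimes W,g\otimes W]$.

(b) The operation $\oplus$ is idempotent and commutative. It is preserved by the dagger, by composition on either side, and by tensoring with an object.

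(c) $[a,b]\oplus[c,d]=[a\oplus c,b\oplus d]$, and $(a\oplus b)\oplus(c\oplus d)=(a\oplus c)\oplus(b\oplus d)$.

(d) $1\oplus\sigma=0$.

*Proof.* (a) Regard $G=[f,g]\otimes W$ as a family from $X\otimes W$ to $Y\otimes W$. In $\mathbf C^S$ it satisfies $\pi_1G=[f,g]\pi_1$ and $\pi_2G=\pi_2$. Take the $+$ and $-$ components and apply Lemma 3.1.

(b) Use the properties of $\mathbb E$, together with (a) for tensoring.

(c) In $\mathbf C^S$ we have $[a,b]=[\pi_1,\pi_2](a\otimes b)[\pi_1,\pi_2]^\dagger$. Put $k=(a\otimes b)\oplus(c\otimes d)$. By (b),
$$[a,b]\oplus[c,d]=[\pi_1,\pi_2]\,k\,[\pi_1,\pi_2]^\dagger=[a\oplus c,b\oplus d].$$
Apply $\mathbb E$ to get the second identity.

(d) We have $(1\oplus\sigma)\sigma=1\oplus\sigma$. If $1\oplus\sigma\neq0$, it is monic, so $\sigma=1$. Then $[1,0]=[0,1]$ and $1_S=0$, contradicting (A6). ∎

Put $\iota=[1,\sigma]$ and $m=\overline\iota:S\otimes S\to S$. Since $\iota$ is a unitary involution, $m$ is a map. From $\sigma^*\iota=\sigma\iota=\iota\sigma$ and $\mathbb E\iota=0$ we get
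$$m(\sigma\otimes1)=\sigma m=m(1\otimes\sigma),\qquad m\pi_1^\dagger=m\pi_2^\dagger=0.\tag{1}$$

A **toss** is a map with codomain $S$. For independent tosses put $a\cdot b=m\langle a,b\rangle$. In $\mathbf{Prob}$ this is the product of signs.

**Lemma 4.2.**

(a) If a toss $t$ is independent of a map $\omega$, and $a=k\omega$ is a toss, then $a\cdot t$ is independent of $\omega$.

(b) For independent tosses,
$$a\cdot(a\cdot b)=b,\qquad (a\cdot b)\cdot c=a\cdot(b\cdot c),\qquad a\cdot b=b\cdot a.$$

*Proof.* (a) $P(a\cdot t|\omega)=m(k\otimes1)\pi_1^\dagger=m\pi_1^\dagger k=0$.

(b) The first identity is $\iota^2=1$. For the others we may take $a,b,c$ to be the coordinates of $S^3$. By Lemma 4.1(a), the maps $a\cdot(b\cdot c)$, $(a\cdot b)\cdot c$ and $b\cdot(a\cdot c)$ are the bars of
$$[m,\sigma m],\qquad[m,m(\sigma\otimes1)],\qquad[m,m(1\otimes\sigma)].$$
These are equal by (1). This proves associativity, and also
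$$(a\cdot b)\cdot c=(b\cdot a)\cdot c.\tag{2}$$

Since $m\tau\pi_1^\dagger=0$, we can write $m\tau=\overline{[g,g']}$. By (1), $g'=\sigma g=g\sigma$, so $m\tau=gm$. Applying this twice gives $g^2=1$.

Equation (2) now reads $m(m\otimes1)=m(gm\otimes1)$. Since $m\otimes1$ is epic, $m=m(g\otimes1)$. Hence $m\tau=m\tau(1\otimes g)$, which says $[g,g']=[g^2,g'g]$. So $g=1$ and $m\tau=m$. ∎

Put $K(Z)=\mathbf C^Z(S,S)$. For $k:Z\to S$, define
$$\widetilde k=k^*\iota\in K(Z).$$
Its bar is $m(k\otimes1)$. We have $\mathbb E\widetilde k=0$, $l^*\widetilde k=\widetilde{kl}$ and $\widetilde{\sigma k}=\sigma\widetilde k$. Also $\widetilde0=0$, because $0\otimes1=\pi_2^\dagger\pi_2$.

**Lemma 4.3.** The assignment $k\mapsto\widetilde k$ is injective. Its image contains every $F\in K(Z)$ with $\sigma F=F\sigma$ and $\mathbb EF=0$.

*Proof.* Let $a,t$ be tosses with $t$ independent of $\langle z,a\rangle$. Functoriality of $\otimes$ gives
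$$P(a\cdot t\,|\,\langle z,t\rangle)=m\big(P(a|z)\otimes1\big).\tag{3}$$

Given $F$ with $\mathbb EF=0$, dilate $\overline F$ by $(\langle z,t\rangle,t')$. Then $t$ and $t'$ are independent. Put $\rho(F)=P(t\cdot t'|z)$. This does not depend on the dilation, since all dilations factor through the dilator.

Given $k$, dilate it by $(z,a)$ on $\Omega$, and pass to $\Omega\otimes S$ with $t=\pi_2$. By (3), we may use $t'=a\cdot t$ to compute $\rho(\widetilde k)$. Then $t\cdot t'=a$, so $\rho(\widetilde k)=k$. This proves injectivity.

Now let $F$ be as in the statement, and let $(\langle z,t\rangle,t')$ be a dilator of $\overline F$. The pair $(\langle z,\sigma t\rangle,\sigma t')$ also dilates $\overline F$. So there is a map $j$ with
$$zj=z,\qquad tj=\sigma t,\qquad t'j=\sigma t'.$$
Put $a=t\cdot t'$ and $w=\langle z,a\rangle$. By (1), $wj=w$. Therefore
$$P(t|w)=P(tj|wj)=\sigma P(t|w),$$
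and Lemma 4.1(d) gives $P(t|w)=0$. Since $t'=a\cdot t$, equation (3) shows that $F=\widetilde{P(a|z)}$. ∎

**Lemma 4.4.** If $f\oplus k=g\oplus k$, then $f=g$.

*Proof.* Put $h=1\oplus0:S\to S$. We first show that $h\neq0$.

Suppose $h=0$. By Lemma 4.3, the family $[1,0]=1\oplus\iota$ equals $\widetilde r$ for some $r:S\to S$, necessarily nonzero. Then
$$\widetilde{r\sigma r}=(\sigma r)^*(1\oplus\iota)=1\oplus\sigma\widetilde r=[1\oplus\sigma,\,1\oplus0]=0 .$$
So $r(\sigma r)=0$, although $r$ is monic and $\sigma r\ne0$. This is a contradiction. Hence $h$ is nonzero, and therefore monic.

For morphisms into $S$,
$$(f\oplus k)\oplus(0\oplus\sigma k)=(f\oplus0)\oplus(k\oplus\sigma k)=h^2f.$$
This proves cancellation for such morphisms. By (A5) and the dagger, morphisms into $S$ are jointly monic, which gives the general case. ∎

**The linear envelope.** Consider symbols $2^nf$ with $n\geq0$ and $f\in\mathbf C(X,Y)$. Identify $2^nf$ with $2^{n+1}(f\oplus0)$, and put
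$$2^nf+2^ng=2^{n+1}(f\oplus g).$$
By Lemmas 4.1 and 4.4, this is a cancellative commutative monoid in which doubling is bijective. Its group of differences $V(X,Y)$ is a $\mathbb Z[\frac12]$-module containing $\mathbf C(X,Y)$, and $f\oplus g=(f+g)/2$.

Functions between hom-sets that preserve $0$ and $\oplus$ extend linearly. In particular, composition and the dagger extend to $V$. The same construction applied to $\mathbf C^Z$ gives $V^Z$, and both $\mathbb E$ and $k^*$ extend linearly.

By Lemma 4.1(d), $\sigma=-1$. Consequently
$$V(X,S)=\bigcup_n2^n\mathbf C(X,S),\qquad A(Z):=V^Z(S,S)=\bigcup_n2^nK(Z).$$
Moreover, $\iota=[1,-1]$ commutes with constants. Since $m\tau=m$, this gives
$$m(x\otimes1)=xm\qquad\text{for all }x:S\to S.\tag{4}$$

## 5. The real numbers

Put $K=\mathbf C(S,S)$ and $A=V(S,S)$. By (A6), $A$ is a nonzero ring without zero divisors. Define
$$\|x\|=\inf\Big\{\sum|\lambda_i| \;:\; x=\sum\lambda_ix_i,\ \lambda_i\in\mathbb Z[\tfrac12],\ x_i\in K\Big\},$$
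where the sums are finite. This function is subadditive, submultiplicative and invariant under the dagger. It satisfies $\|\lambda x\|\le|\lambda|\|x\|$ for dyadic $\lambda$, and
$$\|x\|<1\ \Longrightarrow\ x\in K\ \Longrightarrow\ \|x\|\le1.$$

As in [DH], completeness of the scalars will come from categorical limits. Here the mechanism is an Eilenberg swindle on $S^{\mathbb N}$.

**Lemma 5.1.** If $\|x\|=0$ then $x=0$, and $A$ is complete.

*Proof.* Let $\theta:S^{\mathbb N}\to S^{\mathbb N}$ be the shift map, defined by $\varepsilon_i\theta=\varepsilon_{i+1}$ for $i\ge 1$. By Lemma 3.3, $\theta\varepsilon_1^\dagger=0$. So $p_{n+1}=(S\otimes p_n)\langle\varepsilon_1,\theta\rangle$, and hence
$$p_{n+1}\theta^\dagger=\pi_2^\dagger p_n.$$

Call a sequence $\mathbf x=(x_i)_{i\geq1}$ in $A$ *admissible* if $\sum_{i\le n}\varepsilon_i^\dagger x_i$ lies in $\mathbf C(S,S^n)$ for every $n$. These morphisms are then compatible, so they define $\alpha_{\mathbf x}:S\to S^{\mathbb N}$.

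Projecting away the first coordinate shows that the shifted sequence $\mathbf x'$ is admissible. Moreover
$$\alpha_{\mathbf x}\oplus0=\varepsilon_1^\dagger x_1\oplus\theta^\dagger\alpha_{\mathbf x'},$$
since the two sides agree after every $p_{n+1}$. Thus $\alpha_{\mathbf x}=\varepsilon_1^\dagger x_1+\theta^\dagger\alpha_{\mathbf x'}$. For admissible $\mathbf x$ and $\mathbf y$, it follows that
$$\alpha_{\mathbf y}^\dagger\alpha_{\mathbf x}=y_1^\dagger x_1+\alpha_{\mathbf y'}^\dagger\alpha_{\mathbf x'}.\tag{5}$$

Suppose $\|x\|=0$. Then $2^nx\in K$ for all $n$. The constant sequence $(x,x,\dots)$ is admissible, because
$$\sum_{i\le n}\varepsilon_i^\dagger x=\sum_{i\le n}2^{-n}\varepsilon_i^\dagger(2^nx)$$
is a dyadic convex combination of morphisms and $0$. This sequence equals its own shift, so (5) gives $x^\dagger x=0$. Hence $x=0$.

For any $z_i\in K$, the sequences $x_i=2^{-i}z_i$ and $y_i=2^{-i}$ are admissible. Their $n$-fold shifts are $2^{-n}$ times admissible sequences, and $\alpha_{\mathbf w/2}=\alpha_{\mathbf w}/2$ by Lemma 3.3. Iterating (5) gives
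$$\alpha_{\mathbf y}^\dagger\alpha_{\mathbf x}-\sum_{i\le n}4^{-i}z_i\in4^{-n}K.$$
So every series $\sum4^{-i}z_i$ converges. Every Cauchy sequence has a subsequence whose successive differences form such a series. ∎

Scalar multiplication therefore extends by continuity, making $A$ a real Banach algebra. Its dagger is $\mathbb R$-linear, and $[-1,1]\subseteq K$.

We next show that every element of $K$ can serve as the bias of a coin.

**Lemma 5.2.** For $x\in K$ and $f,g:X\to Y$, there is $k:X\to Y$ such that
$$\beta k\alpha=\frac{1+x}2\,\beta f\alpha+\frac{1-x}2\,\beta g\alpha$$
for all $\alpha:S\to X$ and $\beta:Y\to S$.

*Proof.* Dilate $x$ by tosses $(u,v)$ on $R$. Since $u^*$ and $v^*$ are functors, $\widetilde u$ and $\widetilde v$ are involutions in $K(R)$ commuting with constants. On $R\otimes S$, with $t=\pi_2$, we have $\widetilde u=\langle\pi_1,u\cdot t\rangle$, and likewise for $v$.

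We first claim that $\widetilde u\widetilde v=\widetilde v\widetilde u$. On $R\otimes S\otimes S$, with last coordinates $t_1,t_2$, Lemma 4.2 gives
$$u\cdot\big(v\cdot(t_1\cdot t_2)\big)=u\cdot\big(t_1\cdot(v\cdot t_2)\big)=(u\cdot t_1)\cdot(v\cdot t_2).$$
The triples used here, $(v,t_1,t_2)$ and $(u,t_1,v\cdot t_2)$, are independent. The last expression is unchanged when $(u,t_1)$ and $(v,t_2)$ are exchanged. Since $R\otimes m$ is epic, the claim follows.

Put $c=\widetilde v\widetilde u$. Then $c^2=1$. Precomposing with the unitary $\widetilde u$ and using (4), we get
$$\mathbb Ec=P\big(v\cdot(u\cdot t)\,|\,t\big)=P(v\cdot t\,|\,u\cdot t)=m(x\otimes1)m^\dagger=x.$$

On the tensor square of any object, consider the $R$-families
$$W=v^*[1,\tau]\;u^*[1,\tau],\qquad W'=u^*[1,\tau]\;v^*[1,\tau].$$
Informally, they swap the factors when $u$ and $v$ differ. Composing in $\mathbf C^R$, define
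$$k=\mathbb E\big(\pi_1W(f\otimes g)W'\pi_1^\dagger\big).$$
The morphisms $\alpha\otimes\alpha$ and $\beta\otimes\beta$ commute with swaps. So $\beta k\alpha$ is given by the same formula on $S\otimes S$, with $f,g$ replaced by $a=\beta f\alpha$ and $b=\beta g\alpha$.

Let $s=(\pi_1+\pi_2)/2$ and $d=(\pi_1-\pi_2)/2$, both morphisms $S\otimes S\to S$. In $\mathbf C^S$ we have $s[1,\tau]=s$ and $d[1,\tau]=\iota d$. Reindexing these identities and their daggers gives
$$\pi_1W=s+cd,\qquad W'\pi_1^\dagger=s^\dagger+d^\dagger c.$$
Also
$$s(a\otimes b)s^\dagger=d(a\otimes b)d^\dagger=\frac{a+b}4,\qquad s(a\otimes b)d^\dagger=d(a\otimes b)s^\dagger=\frac{a-b}4.$$
Therefore
$$\beta k\alpha=\mathbb E\Big(\frac{a+b}2+c\,\frac{a-b}2\Big)=\frac{a+b}2+x\,\frac{a-b}2.\qquad∎$$

The use of Bernstein polynomials in the next proof comes from the theory of Bernoulli factories [KO].

**Proposition 5.3.** $A=\mathbb R$ and $K=[-1,1]$.

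*Proof.* Fix $x\in K$, and put $p=(1+x)/2$ and $q=(1-x)/2$. Lemma 5.2 gives $pK+qK\subseteq K$. By induction on $n$,
$$\sum_{j=0}^n\binom nj p^jq^{n-j}c_j\in K\qquad\text{for all }c_0,\dots,c_n\in[-1,1].$$

Let $\varphi$ be a real polynomial with $|\varphi|\le1$ on $[-1,1]$, and let $B_n\varphi$ be its Bernstein polynomials on that interval. We have just shown that $\|(B_n\varphi)(x)\|\le1$. The $B_n\varphi$ have degree at most $\deg\varphi$ and converge uniformly to $\varphi$, so they converge coefficientwise. Hence $\|\varphi(x)\|\le1$.

Thus $\varphi\mapsto\varphi(x)$ extends to a continuous unital homomorphism $C[-1,1]\to A$. Its kernel is a proper closed ideal, so it consists of the functions vanishing on some nonempty closed set $T$.

If $T$ had two points, there would be two functions outside the kernel with product zero. But $A$ has no zero divisors. So $T=\{\lambda\}$ for some $\lambda\in[-1,1]$, and $x=\lambda$. ∎

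Each $V(Z,S)$ is now a real vector space with a symmetric bilinear form $(v,w)\mapsto vw^\dagger$. This form is nondegenerate by (A5).

## 6. Morphisms between cubes

Composition on the left with constants makes each $A(Z)$ a real vector space. A morphism $k:Z'\to Z$ induces an $\mathbb R$-linear operator $k^*:A(Z)\to A(Z')$. It preserves $1$ and $\mathbb E$, and sends $K(Z)$ into $K(Z')$.

**Lemma 6.1.** On each hom-set, $k\mapsto k^*$ is injective and has convex image.

*Proof.* We have $k^*\widetilde\beta=\widetilde{\beta k}$. So injectivity follows from Lemma 4.3 and (A5).

By Lemma 4.1(b) and (4), $\beta\mapsto\widetilde\beta$ extends to an $\mathbb R$-linear function $V(Z,S)\to A(Z)$. For $F\in K(Z)$, Lemma 4.3 applies to $(F-\mathbb EF)/2$. Hence $1$ and the $\widetilde\beta$ span $A(Z)$.

Given $f,g:Z'\to Z$ and $\lambda\in[0,1]$, Lemma 5.2 and nondegeneracy supply $k$ with $\beta k=\lambda\beta f+(1-\lambda)\beta g$ for every $\beta:Z\to S$. Then $k^*=\lambda f^*+(1-\lambda)g^*$. ∎

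**Proposition 6.2.** There are linear isomorphisms $A(S^I)\cong L^\infty(D^I)$ under which $k\mapsto k^*$ defines a fully faithful dagger functor $\Phi$ from the full subcategory of cubes to $\mathbf{Prob}$, with $\Phi(S^I)=D^I$.

*Proof.* **Step 1: finite cubes.** An $(S\otimes Z)$-family is the same as an $S$-family $[F,G]$ whose components are $Z$-families. So $K(S\otimes Z)\cong K(Z)^2$. Composition, dagger and midpoints act componentwise, and
$$\mathbb E[F,G]=\frac{\mathbb EF+\mathbb EG}2,\qquad \pi_2^*F=[F,F],\qquad\widetilde{\pi_1}=[1,-1].$$
Here the mean on the left is taken over $S\otimes Z$.

By induction from Proposition 5.3, $A(S^n)\cong L^\infty(D^n)$ as algebras. Under this isomorphism, $K(S^n)$ is the unit ball, $\mathbb E$ is the integral, the dagger is trivial, and $\widetilde{\varepsilon_i}$ is the $i$-th coordinate function.

A unital contraction between $L^\infty$ spaces is positive. So $k^*$ is a Markov operator for every morphism $k$ between finite cubes. Since $\int GF=\mathbb E(GF^\dagger)=\overline G\,\overline F^{\,\dagger}$, we have
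$$\int(k^*G)F=\overline G(k\otimes S)\overline F^{\,\dagger}=\int G\,\big((k^\dagger)^*F\big).$$
So daggers are preserved. Maps induce algebra homomorphisms, so coordinate projections and coordinate permutations induce the usual operators.

**Step 2: fullness for finite cubes.** We show by induction that every permutation of $D^n$ is induced by a unitary of $S^n$. For $n=1$, use $\sigma$.

If $u,u'$ are unitaries of $S^{n-1}$, Lemma 4.1(a) gives
$$[u,u']^*[F,G]=[u^*F,u'^*G].$$
So we obtain all permutations preserving the first coordinate, and hence all permutations preserving any one coordinate. For $n\ge2$, these include the transpositions of adjacent vertices, which generate the symmetric group of $D^n$.

By Birkhoff's theorem, every doubly stochastic matrix is a convex combination of permutation matrices. So Lemma 6.1 shows that every Markov operator on $D^n$ is induced by an endomorphism of $S^n$. A morphism $t$ between different finite powers of $D$ equals $p'(p'^\dagger tp)p^\dagger$, where $p,p'$ are projections from a larger finite power. It is therefore induced as well.

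**Step 3: infinite cubes.** On $S^{I\sqcup\{*\}}$, the toss $\varepsilon_*$ is independent of the projection $p_I$, by Lemma 3.3. The map $\langle p_I,\varepsilon_*\rangle$ to $S^I\otimes S$ has an inverse, induced by the maps $p_J\otimes S$. So $S^I\otimes S$ is the limit in $\mathbf C$ of the $S^J\otimes S$ over finite $J$.

Taking daggers, morphisms $r:S^I\otimes S\to S$ correspond to compatible systems $r_J=r(p_J^\dagger\otimes S)$. Moreover, $r\pi_1^\dagger=0$ exactly when all $r_J\pi_1^\dagger=0$. Hence
$$F\longmapsto\big((p_J^\dagger)^*F\big)_J$$
is a bijection from $K(S^I)$ to the systems of functions $F_J:D^J\to[-1,1]$ compatible under conditional expectation.

Each such system comes from a unique element of the unit ball of $L^\infty(D^I)$. For existence, take a weak cluster point in $L^2$. For uniqueness, use the density of cylinder functions.

We obtain a linear isomorphism $A(S^I)\cong L^\infty(D^I)$. It preserves $1$, takes $K(S^I)$ onto the unit ball, and takes $\mathbb E$ to the integral. So $k^*$ is Markov for every morphism between cubes, and $\Phi$ is a faithful functor.

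By construction, $(p_J^\dagger)^*$ is conditional expectation onto the coordinates in $J$. For finite $J'\supseteq J$, the composite $p_Jp_{J'}^\dagger$ is the coordinate projection, so $p_J^*$ is the usual inclusion.

In both categories, morphisms $k$ between cubes correspond bijectively to compatible systems of finite compressions $p_{J'}kp_J^\dagger$. This follows by applying Lemma 3.3 in each variable. Since $\Phi$ preserves compressions, Steps 1 and 2 show that it preserves daggers and is full. ∎

Equation (4) gives $\lambda^*\iota=\lambda\iota$ for $\lambda\in K$. Since $\Phi$ preserves daggers, it follows that
$$\beta\gamma^\dagger=\int\widetilde\beta\,\widetilde\gamma\qquad\text{for all }\beta,\gamma:S^I\to S.\tag{6}$$

## 7. Every object is a quotient of a cube

The first lemma uses a one-time pad. However the tosses $a_i$ depend on each other, they can be recovered from a key and a ciphertext, each of which takes values in a cube.

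**Lemma 7.1.** Let $(a_i)_{i\in I}$ be tosses on $\Omega$. There are a quotient $R$ of a cube and a map $w:\Omega\otimes S^I\to R$ through which every $a_i\pi_1$ factors by a map.

*Proof.* Put $t=\pi_2$, with coordinates $t_i$, and put $t_i'=(a_i\pi_1)\cdot t_i$. For finite $J$, the tuple $(\pi_1,(t_j)_{j\in J})$ is independent. By Lemma 4.2(a), it stays independent as we replace each $t_j$ by $t_j'$ in turn. So the $t'_i$ are the coordinates of a map $t'$ to $S^I$.

Let $w=\langle t,t'\rangle$. Its codomain $R$ is the apex of a dilator of $r=P(t'|t)$. Each $a_i\pi_1=t_i\cdot t_i'$ factors through $w$ by a map.

In $\mathbf{Prob}$, (P3) shows that $\Phi(r)$ has a dilation whose apex is a power of $D$. By Proposition 6.2, this lifts to a dilation of $r$ whose apex is a cube. The universal property of $R$ makes it a quotient of that cube. ∎

**Lemma 7.2.** Given morphisms $\beta_i:X\to S$ for $i\in I$, there are a map $x:\Omega\to X$ and tosses $a_i$ on $\Omega$ with
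$$P(a_i|x)=\beta_i,\qquad P(a_i|a_j)=\beta_i\beta_j^\dagger\quad(i\ne j).$$

*Proof.* Well-order $I$, with order type at most $\omega$ if it is countable. Build a tower of maps starting at $\Omega_0=X$, and write $x_i:\Omega_i\to X$ for the composite. Let $\Omega_{i+1}$ be the apex of a dilation of $\beta_ix_i$, with second leg $a_i$. Take limits at limit stages.

Let $\Omega$ be the last stage, with maps $\omega_i:\Omega\to\Omega_i$, and regard all the variables as defined on $\Omega$. Then $P(a_i|\omega_i)=\beta_ix_i$, which gives the first formula.

For $j<i$, the toss $a_j$ factors through $\omega_i$. So $P(a_i|a_j)=\beta_iP(x|a_j)=\beta_i\beta_j^\dagger$. Take daggers for $j>i$. ∎

**Lemma 7.3.** For every $X$, the form $vw^\dagger$ is an inner product on $V(X,S)$.

*Proof.* By Lemma 7.1, finitely many tosses on any object have the same Gram matrix as some tosses on a cube. By (6), this matrix is positive semidefinite.

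Apply Lemma 7.2 to $N$ copies of $\beta:X\to S$. Then
$$0\le\Big(\sum a_i\Big)\Big(\sum a_i\Big)^\dagger=N+N(N-1)\,\beta\beta^\dagger.$$
Letting $N\to\infty$ gives $\beta\beta^\dagger\ge0$. Every vector is a multiple of some $\beta$, so the form is positive semidefinite. It is nondegenerate, so Cauchy–Schwarz makes it positive definite. ∎

**Proposition 7.4.** Every object $X$ is a quotient of a cube.

*Proof.* By (A5), choose a jointly monic family $(\beta_i)_{i\in I}$ of morphisms $X\to S$ in which every member occurs infinitely often. Apply Lemma 7.2 and then Lemma 7.1. Regard $x$ and the $a_i$ as defined on $\Omega'=\Omega\otimes S^I$.

Put $e=w^\dagger w$. The operator $v\mapsto ve$ is an orthogonal projection on the inner product space $V(\Omega',S)$, and it fixes each $a_i$.

Fix a member $\beta$ of the family and distinct indices $i_1,\dots,i_N$ at which it occurs. The formulas of Lemma 7.2 give a law of large numbers in the inner product norm:
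$$\Big\|\beta x-\frac1N\sum_{n=1}^Na_{i_n}\Big\|^2=\frac{1-\beta\beta^\dagger}N.$$
Orthogonal projections are continuous, so $\beta xe=\beta x$. Joint monicity gives $xe=x$.

Thus $(xw^\dagger)(xw^\dagger)^\dagger=xex^\dagger=1$. So $X$ is a quotient of $R$, and hence of a cube. ∎

**Proof of the Theorem.** Necessity was shown in §2.

For sufficiency, choose for each $X$ a map $q_X:Q_X\to X$ from a cube. The morphism $\Phi(q_X^\dagger q_X)$ is a self-adjoint idempotent in $\mathbf{Prob}$. Split it as $r_X^\dagger r_X$ with $r_X$ a map, and call the codomain of $r_X$ $\Psi X$. When $X$ is a cube, take $q_X$ and $r_X$ to be identities. For $k:X\to Y$, put
$$\Psi k=r_Y\,\Phi(q_Y^\dagger kq_X)\,r_X^\dagger.$$
This defines a dagger functor.

The assignment $k\mapsto q_Y^\dagger kq_X$ identifies $\mathbf C(X,Y)$ with the morphisms $Q_X\to Q_Y$ that are unchanged by composition with the two idempotents. The corresponding statement holds in $\mathbf{Prob}$. So Proposition 6.2 shows that $\Psi$ is fully faithful.

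By (P3), every probability space splits a self-adjoint idempotent on some $D^I$. This idempotent lifts to $S^I$, where it splits by (A2). Such splittings are unique up to a unitary, so $\Psi$ is surjective on objects up to unitary isomorphism.

Under the countable axioms, only countable cubes were used. By (P3), their quotients in $\mathbf{Prob}$ are exactly the objects unitarily isomorphic to those of $\mathbf{Krn}$. ∎

## 8. Consequences and sharpness

### Convergence needs no enrichment

**Corollary 8.1.** Let $\mathbf C$ satisfy either version of the axioms. Then $K(X)$ is the unit ball of $L^\infty(\Psi X)$. Composition is multiplication, $\mathbb E$ is integration, and $k^*$ is the Markov operator of $\Psi k$. Moreover:

1. $F\le G$ almost surely if and only if $G\oplus\sigma F=HH$ for some $H\in K(X)$.
2. A sequence $F_n$ in $K(X)$ converges almost surely to $F$ if and only if, in this order,
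$$F=\inf_n\sup_{j\ge n}F_j=\sup_n\inf_{j\ge n}F_j.$$
3. A net $k_\lambda:X\to Y$ converges to $k$ in the one-sided topology of [PV] if and only if
$$\mathbb E\big((k_\lambda^*F\oplus\sigma k^*F)^2\big)\to0\qquad\text{for all }F\in K(Y),$$
where the limit is taken in the order topology of $K$.

*Proof.* The equivalence $\Psi$ sends $S$ to $D$, $\sigma$ to the flip, and midpoints to averages. So we may work in $\mathbf{Prob}$.

The bar of a family in $K(X)$ is a function on $X\times D$, bounded by $1$, with conditional mean zero given $X$. It has the form $F(x)\varepsilon$ with $|F|\le1$. The family flips the coin with probability $(1-F(x))/2$. This gives the first assertions.

Statement 1 says that $(G-F)/2$ is nonnegative exactly when it is a square. Statement 2 is the equality of the upper and lower limits. Statement 3 says that $k_\lambda^*F\to k^*F$ in $L^2$ for all bounded $F$. By uniform boundedness and approximation by simple functions, this is equivalent to $L^1$ convergence on indicators, which defines the one-sided topology. ∎

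Thus the enrichment of [PV] can be reconstructed from composition and the dagger, and so can almost sure convergence of bounded random variables. The mean and almost sure convergence theorems for bounded martingales can be stated in this language, and they hold in every model of the axioms. This last assertion follows by transport along $\Psi$; it is not a new proof of Doob's theorem.

### No axiom can be dropped

Axioms (A1) and (A3) are needed to state (A7). For each other axiom, the following category satisfies the remaining six and is not dagger equivalent to $\mathbf{Prob}$.

| Omitted axiom | Category | $S$ |
|---|---|---|
| (A2) | Probability spaces that are trivial or have an event of probability $\frac12$ | $D$ |
| (A4) | Finite probability spaces and stochastic matrices, with all probabilities rational | $D$ |
| (A5) | Probability measure algebras with a measure-preserving automorphism, and equivariant Markov operators | $D$ with the identity |
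| (A6) | Nonempty compact Hausdorff spaces, and closed relations that are total in both directions | two points |
| (A7) | Real Hilbert spaces and linear contractions | $\mathbb R$ |

In the first three examples, the relevant constructions of §2 apply unchanged. In the fourth, maps are continuous surjections, dilators are graphs, and self-adjoint idempotents are closed equivalence relations. In the fifth, dilators exist by [DHLPS], $\otimes$ is the orthogonal direct sum, and every $S$-family is constant.

The last example shows that (A1)–(A6) are common to probability spaces and Hilbert spaces. The coin axiom alone singles out probability.
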